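\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dw}{dw}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\newcommand{\fS}{\mathfrak S}
\newcommand{\io}{\iota}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\wmaj}{\stackrel{\maj}{\equiv}}
\newcommand{\wdes}{\stackrel{\Des}{\equiv}}

\begin{document}

\title{Layered patterns and the major index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two patterns are \emph{maj-Wilf equivalent} if, in every length, the major index has the same distribution on the permutations avoiding one as on those avoiding the other. Dokos, Dwyer, Johnson, Sagan, and Selsor found the equivalence classes of patterns of length three. They conjectured that $12\ldots m(m+n+1)\ldots(m+1)$ and $(n+1)\ldots(m+n+1)n\ldots21$ are always equivalent, and Yan, Ge, and Zhang proved this for $n=1$. We prove it for all $m$ and $n$, with the full descent set in place of the major index. We then determine the entire maj-Wilf class of every layered pattern and of every reversal of a layered pattern, which extends the classification from length three to all lengths. We also show that maj-Wilf equivalent patterns always have the same descent set, and we find all patterns which are Wilf equivalent to $12\ldots k$. The proofs use quasisymmetric functions, Schensted insertion, and fillings of skew shapes.
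\end{abstract}

\section{Introduction}
\label{intro}

We first fix notation. Write $\fS_N$ for the set of permutations $\si=\si(1)\ldots\si(N)$ of $[N]=\{1,\ldots,N\}$. A \emph{copy} of the pattern $\pi\in\fS_k$ in $\si$ is a subsequence whose entries are in the same relative order as those of $\pi$, and $\Av_N(\pi)$ is the set of $\si\in\fS_N$ having no copy. The \emph{descent set} and \emph{major index} of $\si$ are
$$
\Des\si=\{i \mid \si(i)>\si(i+1)\}\qquad\mbox{and}\qquad \maj\si=\sum_{i\in\Des\si}i,
$$
and we put
$$
M_N(\pi;q)=\sum_{\si\in\Av_N(\pi)}q^{\maj\si}.
$$

Patterns $\pi,\pi'$ are \emph{Wilf equivalent} if $\#\Av_N(\pi)=\#\Av_N(\pi')$ for all $N$. Following Sagan and Savage~\cite{ss}, they are \emph{maj-Wilf equivalent}, written $\pi\wmaj\pi'$, if $M_N(\pi;q)=M_N(\pi';q)$ for all $N$. The class of $\pi$ under this relation is $[\pi]_{\maj}$. We write $\pi\wdes\pi'$ for the stronger condition that, for all $N$, each set is the descent set of equally many elements of $\Av_N(\pi)$ and $\Av_N(\pi')$.

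Let $\io_k=12\ldots k$ and $\de_k=k\ldots21$. The \emph{sum} $\alpha\oplus\beta$ consists of $\alpha$ followed by a copy of $\beta$ on larger values, and the \emph{skew sum} $\alpha\ominus\beta$ consists of a copy of $\alpha$ on larger values followed by $\beta$. A permutation is \emph{layered} if it is a sum of decreasing permutations, called its \emph{layers}. It is \emph{colayered} if it is a skew sum of increasing permutations. Both reversal and complementation $\pi\mapsto\pi^c$ interchange these two families.

The \emph{descent word} $\dw\pi=s_1\ldots s_{k-1}$ of $\pi\in\fS_k$ has $s_i=1$ if $i\in\Des\pi$ and $s_i=0$ otherwise. Each binary word $s$ is the descent word of exactly one layered permutation $\la_s$ and exactly one colayered permutation $\ka_s$. For example, $\la_{0101}=13254$ and $\ka_{0101}=45231$. If a bar denotes the exchange of $0$ and $1$, then
$$
\ka_s=(\la_{\bar s})^c.
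$$
A \emph{run} of $s$ is a maximal block of equal consecutive letters. It is \emph{interior} if it is neither the first run nor the last.

Dokos, Dwyer, Johnson, Sagan, and Selsor~\cite[Section 2]{ddjss} proved that the maj-Wilf classes in $\fS_3$ are
$$
\{123\},\quad\{321\},\quad\{132,231\},\quad\{213,312\}.
$$
They conjectured that, for all $m$ and $n$,
\begin{equation}
\label{conj}
\io_m\oplus\de_{n+1}\wmaj\io_{m+1}\ominus\de_n
\qquad\mbox{and}\qquad
\de_{m+1}\oplus\io_n\wmaj\de_m\ominus\io_{n+1},
\end{equation}
the two statements being complements of each other. They further conjectured that there are no other equivalences between distinct patterns of length at least five. Yan, Ge, and Zhang~\cite{ygz} proved the first equivalence for $n=1$ by a bijection preserving $\Des$, from which $m=1$ follows by reversal. As far as we know, all cases with $m,n\ge2$ have remained open. Bloom~\cite{blo} established the sporadic equivalences in $\fS_4$ predicted in~\cite{ddjss}. The corresponding classification conjecture for the inversion number was disproved by Chan~\cite{cha}.

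The pairs in~\eqref{conj} are $\la_s,\ka_s$ for $s=0^m1^n$ and $s=1^m0^n$. Moreover, every element of $\fS_3$ is layered or colayered. So the classification of $\fS_3$ is the case $k=3$ of our main result.

\begin{thm}
\label{main}
Let $s$ be a binary word of length $k-1$.
\begin{enumerate}
\item[(a)] If $s$ has at most two runs, then $\la_s\wdes\ka_s$ and $[\la_s]_{\maj}=\{\la_s,\ka_s\}$.
\item[(b)] If $s$ has at least three runs, then $[\la_s]_{\maj}=\{\la_s\}$ and $[\ka_s]_{\maj}=\{\ka_s\}$.
\end{enumerate}
In both cases, any pattern outside one of these classes is distinguished from its members by $M_N$ for some $N\le k+3$.
\end{thm}

This proves~\eqref{conj} in full. It also proves the second half of the conjecture whenever one of the two patterns is layered or colayered, the other being arbitrary. We do not settle that half when neither pattern has this form, although we show that the two must then have the same descent set.

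The next section passes from permutations to words, where a pattern and its descent word can be varied independently. Section~\ref{two} uses this freedom to prove~\eqref{conj}. In Section~\ref{short} we find what lengths $k+1$ and $k+2$ reveal about an arbitrary pattern of length $k$. Section~\ref{three} carries out an exact computation in length $k+3$ and completes the proof of Theorem~\ref{main}. We end with an application to ordinary Wilf equivalence and some questions.

\section{Marked patterns in words}
\label{words}

Draw a word $w=w_1\ldots w_N$ of positive integers as the set of points $(w_y,y)$. Thus each row has one point, while a column may have several. The \emph{weight} of $w$ is $X^w=X_{w_1}\cdots X_{w_N}$, where the $X_i$ are commuting variables.

A \emph{marked pattern} is a pair $(\pi,s)$ with $\pi\in\fS_k$ and $s\in\{0,1\}^{k-1}$. We do not assume that $s=\dw\pi$. A \emph{copy} of $(\pi,s)$ in $w$ is a sequence of points $(x_1,y_1),\ldots,(x_k,y_k)$ of $w$ such that $y_1\ldots y_k$ is in the same relative order as $\pi$ and
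\begin{equation}
\label{marks}
x_i+s_i\le x_{i+1}\qquad\mbox{for $1\le i<k$.}
\end{equation}
A copy is determined by its set of points, since the rows determine their order. Let
$$
Q_N(\pi,s)=\sum_w X^w,
$$
summed over all words of length $N$ with no copy of $(\pi,s)$.

Gessel's \emph{fundamental quasisymmetric function} $F_s$ is the sum of $X_{x_1}\cdots X_{x_k}$ over all sequences of positive integers satisfying~\eqref{marks}. These series are linearly independent~\cite{ges}. Their sums over avoidance classes were studied by Hamaker, Pawlowski, and Sagan~\cite{hps}, and the next lemma shows that $Q_N$ generalizes those sums.

\begin{lem}
\label{basic}
Let $N\ge1$ and let $(\pi,s)$ be a marked pattern.
\begin{enumerate}
\item[(a)] $Q_N(\pi,\dw\pi)=\sum_{\si\in\Av_N(\pi)}F_{\dw\si}$.
\item[(b)] $Q_N(\pi^c,s)=Q_N(\pi,s)$.
\item[(c)] The coefficient of $X_1\cdots X_N$ in $Q_N(\pi,s)$ is $\#\Av_N(\pi)$.
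\end{enumerate}
\end{lem}
\begin{proof}
List the points of $w$ by columns from left to right, and from bottom to top within a column. Their rows form a permutation $\si$, and the words giving a fixed $\si$ have total weight $F_{\dw\si}$. A copy of $\pi$ in $\si$ is a copy of $(\pi,\dw\pi)$ in $w$, because the list increases within each column. Conversely, if two consecutive points in a copy of $(\pi,\dw\pi)$ share a column, then the first is the lower one. So the points of the copy occur in the list in the correct order. This proves (a). For (b), turn the diagram upside down. For (c), note that the marks play no role when all columns are distinct.
\end{proof}

Part (b) is the reason for introducing marks: it complements the pattern without changing $s$. By (a) and linear independence, $\pi\wdes\pi'$ exactly when $Q_N(\pi,\dw\pi)=Q_N(\pi',\dw\pi')$ for all $N\ge1$. Also, if $\|s\|=\sum_i is_i$, then the linear map $F_s\mapsto q^{\|s\|}$ sends $Q_N(\pi,\dw\pi)$ to $M_N(\pi;q)$.

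We need one result about Ferrers shapes. It is a special case of work of Krattenthaler~\cite{kra}; see also de Mier~\cite{mie}. We recall the proof, since it matters that both weak and strict chains are covered and that the letters are preserved.

\begin{lem}
\label{ferrers}
Fix positive integers $\ell_1\ge\cdots\ge\ell_m$, a multiset $C$ of $m$ positive integers, $a\ge1$, and $t\in\{0,1\}$. Consider the arrangements $w$ of $C$ with $w_y\le\ell_y$ for all $y$. Say that a copy \emph{fits} if its last column is at most $\ell_y$, where $y$ is its top row. Then equally many of these words have a fitting copy of $(\io_a,t^{a-1})$ as have a fitting copy of $(\de_a,t^{a-1})$.
\end{lem}
\begin{proof}
We may assume that no element of $C$ exceeds $\ell_1$, and we set $\ell_{m+1}=0$. Let $w^{(y)}$ be the subword of $w_1\ldots w_y$ formed by the letters at most $\ell_y$. The fitting copies are the increasing, respectively decreasing, subsequences of length $a$ of the words $w^{(y)}$. They are weakly monotone for $t=0$ and strictly monotone for $t=1$.

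Start with the empty tableau. For $y=1,\ldots,m$, row insert $w_y$, and then erase all entries equal to $x$ for $x=\ell_y,\ell_y-1,\ldots,\ell_{y+1}+1$ in turn. Record the shape after every step. The record begins and ends with the empty shape. Each insertion adds a cell, and erasing $x$ removes a horizontal strip whose size is the multiplicity of $x$ in $C$. Every step can be undone from the shapes, so each sequence of this form is the record of exactly one $w$.

Erasing the largest letters commutes with insertion, so the tableau just after inserting $w_y$ is the insertion tableau of $w^{(y)}$. By Schensted's theorem~\cite{sch}, the lengths of its first row and first column are those of the longest weakly increasing and longest strictly decreasing subsequences of $w^{(y)}$.

Now do the same with dual insertion~\cite{knu}, which treats the later of two equal letters as the smaller. The strips become vertical, and the first row and column measure strictly increasing and weakly decreasing subsequences. So conjugating every shape in the ordinary record of $w$ gives the dual record of a unique word $w'$. The bijection $w\mapsto w'$ proves the case $t=0$, and its inverse proves the case $t=1$.
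\end{proof}

\section{Equivalence for two runs}
\label{two}

We now study the effect of reversing one layer of a marked pattern. The method is to freeze the points outside a certain region and rearrange the others. It is that of Backelin, West, and Xin~\cite{bwx}, and it has been applied to words in~\cite{jm,gkz}.

Fix possibly empty permutations $\alpha\in\fS_p$ and $\beta\in\fS_b$, an integer $a\ge2$, and a binary word
$$
s=s'\,g\,t^{a-1}\,h\,s''
$$
of length $k-1$, where $k=p+a+b$. Here $g,t,h$ are letters, and $s',s''$ have lengths $p-1$ and $b-1$. We omit $s'g$ if $p=0$ and $hs''$ if $b=0$. The quantity of interest is
$$
\Delta_N=Q_N(\alpha\oplus\de_a\oplus\beta,s)-Q_N(\alpha\oplus\io_a\oplus\beta,s).
$$

Let $w$ be a word of length $N$. A \emph{lower witness} for a cell $(x,y)$ is a copy of $(\alpha,s')$ lying below row $y$ whose last column $x'$ satisfies $x'+g\le x$. An \emph{upper witness} is a copy of $(\beta,s'')$ lying above row $y$ whose first column $x'$ satisfies $x+h\le x'$. Let $U$ and $V$ be the sets of cells having a lower and an upper witness, respectively. If $\alpha$ is empty then $U$ contains every cell, and likewise for $\beta$ and $V$. The set $U$ is closed under moving up or right, and $V$ under moving down or left.

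For $\gamma\in\{\io_a,\de_a\}$, call a copy of $(\gamma,t^{a-1})$ \emph{good} if its bounding box has southwest corner in $U$ and northeast corner in $V$. The whole box then lies in $U\cap V$. Directly from the definitions, $w$ contains $(\alpha\oplus\gamma\oplus\beta,s)$ if and only if it has a good copy of $(\gamma,t^{a-1})$.

The points of $w$ in $U\cap V$ are \emph{inner} and the others are \emph{outer}. The \emph{family} of $w$ consists of the words obtained by permuting the letters in the rows of the inner points so that the new points lie in $U\cap V$. A lower witness is \emph{reduced} if none of its points is in $U$, and an upper witness is reduced if none of its points is in $V$.

\begin{lem}
\label{family}
A cell with a lower (upper) witness has a reduced one. All words in the family of $w$ have the same sets $U$ and $V$.
\end{lem}
\begin{proof}
By symmetry it is enough to treat $U$, with $\alpha$ nonempty. Choose a lower witness for the cell whose top row is as low as possible. If one of its points were in $U$, a witness for that point would be a witness for the cell with a lower top row. So the chosen witness is reduced.

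Let $w'$ be in the family of $w$, with corresponding set $U'$. Reduced witnesses in $w$ consist of outer points, which are also points of $w'$. Hence $U\subseteq U'$. A reduced lower witness in $w'$ avoids $U'$ and so avoids $U$. It therefore consists of outer points of $w$, giving $U'\subseteq U$.
\end{proof}

It follows that the families partition the words of length $N$, and the members of a family share a weight. Define the \emph{defect} of a family to be the number of members with a good copy of $(\io_a,t^{a-1})$ minus the number with a good copy of $(\de_a,t^{a-1})$. Then $\Delta_N$ is the sum, over all families, of the defect times the weight.

Let $y_0<\cdots<y_j$ be the rows of the inner points, and let $x_0\le\cdots\le x_j$ be their columns listed with multiplicity. Call the family \emph{dented} if it has inner points, $(x_0,y_0)\notin U$, and $(x_j,y_j)\notin V$.

\begin{prop}
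\label{ends}
A family which is not dented has defect zero. In particular, if $\alpha$ or $\beta$ is empty then $\Delta_N=0$ for all $N$.
\end{prop}
\begin{proof}
This is clear if there are no inner points. Suppose $(x_0,y_0)\in U$. Then every cell $(x_i,y_{i'})$ is in $U$, so membership in the family and goodness depend only on $V$. Apply Lemma~\ref{ferrers} to the inner letters, taking the bound for row $y_i$ to be the largest inner column $x$ with $(x,y_i)\in V$. If instead $(x_j,y_j)\in V$, first rotate the diagram by $180$ degrees. This preserves copies of both $(\io_a,t^{a-1})$ and $(\de_a,t^{a-1})$.
\end{proof}

We can now prove the conjectured equivalences.

\begin{thm}
\label{equiv}
For all $m,n\ge0$ we have
$$
\io_m\oplus\de_{n+1}\wdes\io_{m+1}\ominus\de_n
\qquad\mbox{and}\qquad
\de_{m+1}\oplus\io_n\wdes\de_m\ominus\io_{n+1}.
$$
\end{thm}
\begin{proof}
We may assume $m,n\ge1$, since otherwise the two sides coincide. The first two patterns have descent word $s=0^m1^n$. Using Proposition~\ref{ends} on the last $n+1$ entries, then on the first $m+1$ entries, and finally using Lemma~\ref{basic}(b), we get
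\begin{align*}
Q_N(\io_m\oplus\de_{n+1},s)&=Q_N(\io_{m+n+1},s)\\
&=Q_N(\de_{m+1}\oplus\io_n,s)\\
&=Q_N(\io_{m+1}\ominus\de_n,s).
\end{align*}
The second equivalence is the complement of the first.
\end{proof}

When $n=1$, the marked pattern $(\io_{m+2},0^m1)$ in the middle of this chain has a precursor in~\cite{ygz}. The bijection there passes through permutations avoiding, among other things, increasing subsequences whose last two entries are separated by a descent.

\section{Permutations of lengths $k+1$ and $k+2$}
\label{short}

In this section $\pi\in\fS_k$ is arbitrary. We identify a permutation $\si$ with its points $(i,\si(i))$ and regard a copy $A$ of $\pi$ as a set of points. A point $z'\in A$ can be \emph{lowered} to a point $z\notin A$ of $\si$ if $z$ is below $z'$ and no point of $A$ lies strictly between them in either coordinate. Replacing $z'$ by $z$ then gives another copy. We call $A$ \emph{low} if none of its points can be lowered. If $\si$ contains $\pi$ then it has a low copy, namely any copy with the least sum of heights.

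\begin{lem}
\label{count}
The number of pairs $(\si,A)$, where $\si\in\fS_N$ and $A$ is a low copy of $\pi$ in $\si$, depends only on $k$ and $N$.
\end{lem}
\begin{proof}
Consider any copy $A$. Give a point $z\notin A$ the label $i$ if the lowest point of $A$ above $z$ is the $i$th point of $A$ from the left. Give it the label $\infty$ if it is above all of $A$. Record the set of columns of $A$, the label in each other column, and the vertical order of the points sharing each label. For every $\pi$, each possible record comes from exactly one pair $(\si,A)$. The copy fails to be low exactly when some point with a finite label $i$ is not separated horizontally from the $i$th point of $A$ by another point of $A$. This condition involves only the record.
\end{proof}

So we must understand how a permutation can have two low copies. Let $A\ne B$ be copies of $\pi$ in $\si$, and let $\phi:A\to B$ be the bijection preserving both the horizontal and the vertical order. Since $\phi$ preserves these orders, repeated application moves a nonfixed point monotonically in each coordinate. Thus the points of $A\cup B$ not fixed by $\phi$ split into $\#(A-B)$ \emph{chains}
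$$
c_0,c_1,\ldots,c_r\qquad(r\ge1),
$$
where $\phi(c_i)=c_{i-1}$, $c_0\in B-A$, $c_r\in A-B$, and the remaining $c_i$ are in $A\cap B$. Each chain is monotone in each coordinate.

\begin{lem}
\label{chains}
Let $c_0,\ldots,c_r$ be a chain.
\begin{enumerate}
\item[(a)] Suppose $z\in A\cup B$ lies strictly between $c_{i-1}$ and $c_i$ in some coordinate. Then $z$ is a member $d_m$ of another chain, which has the same direction in that coordinate and has no other member between $c_{i-1}$ and $c_i$. If $m\ge1$, then $d_{m-1},c_{i-1},d_m,c_i$ occur in this order in that coordinate.
\item[(b)] Suppose $A$ and $B$ are low. Then a point of another chain lies between the two lowest points of this chain in some coordinate. It can be chosen in whichever of $A,B$ omits the lowest point of this chain.
\end{enumerate}
\end{lem}
\begin{proof}
Say $c_{i-1}<z<c_i$ in the given coordinate, the other direction being symmetric. If $z\in A$ then $\phi(z)<c_{i-1}$, and if $z\in B$ then $\phi^{-1}(z)>c_i$. This proves (a). For (b), one of the copies omits the lowest point of the chain and contains the next. Since the latter cannot be lowered to the former, a point of that copy lies between them, and (a) applies.
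\end{proof}

By (b), two different low copies require at least two chains, and hence $N\ge k+2$. This yields a necessary condition valid for all patterns.

\begin{thm}
\label{descents}
If $\pi\in\fS_k$ and $M_N(\pi;q)=M_N(\pi';q)$ for $N\le k+1$, then $\dw\pi=\dw\pi'$.
\end{thm}
\begin{proof}
The length of $\pi$ is the least $N$ with $\#\Av_N(\pi)<N!$, and $M_k(\pi;q)$ determines $\maj\pi$. Let $f_i$ be the number of descents of $\pi$ at positions $i$ or greater. We claim that
\begin{equation}
\label{plusone}
\sum_{\si\in\fS_{k+1}-\Av_{k+1}(\pi)}q^{\maj\si-\maj\pi}
=(k+1)(1+q+\cdots+q^k)-\sum_{i=1}^k\left(q^{f_i}+q^{i+f_i}\right).
\end{equation}
Each $\si$ on the left has exactly one low copy, so we may count all pairs $(\si,A)$ and subtract those in which $A$ is not low.

If a new entry of any fixed value is inserted into each of the $k+1$ spaces of $\pi$, then the major index increases by $0,1,\ldots,k$ in some order. This is the one-letter case of Stanley's shuffle theorem~\cite{sta}. There are $k+1$ choices of value, giving the first term. In a pair which is not low, the extra point is immediately below, and immediately left or right of, the $i$th point of $A$ for a unique $i$. These two possibilities increase the major index by $f_i$ and $i+f_i$. This proves~\eqref{plusone}.

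Now $f_1\ge\cdots\ge f_k=0$, while $i+f_i>f_1$ for all $i$. So $f_1,\ldots,f_k$ are the $k$ smallest of the $2k$ exponents in the last sum. They determine $\Des\pi=\{i\mid f_i>f_{i+1}\}$.
\end{proof}

We turn to length $k+2$. Ray and West~\cite{rw} showed that the number of permutations of this length containing $\pi$ is $(k^4+2k^3+k^2+4k+4)/2-j$, where $j$ depends on $\pi$ and $0\le j\le k-1$. We need to know which patterns minimize this count. We give a direct argument, without claiming priority for this auxiliary step.

Order the copies of $\pi$ in $\si$ by letting $B$ precede $A$ if the highest point of their symmetric difference is in $A$. Call $(\si,A)$ a \emph{spare pair} if $\si\in\fS_{k+2}$ and $A$ is a low copy other than the first low copy. If $E(\pi)$ is the number of spare pairs, then Lemma~\ref{count} shows that
\begin{equation}
\label{spare}
\#\Av_{k+2}(\pi)-E(\pi)\quad\mbox{depends only on $k$.}
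\end{equation}
An \emph{interval} of $\pi$ is a set of entries with consecutive positions and consecutive values.

\begin{lem}
\label{labels}
We have $E(\pi)\le2(k-1)$. If equality holds, then for every $i\in[k-1]$ there is an interval $K_i$ containing $\pi(i)$ and $\pi(i+1)$ such that
\begin{enumerate}
\item[(a)] the least entry of $K_i$ is $\pi(i)$ or $\pi(i+1)$, and
\item[(b)] $K_i$ avoids $321$ if $i$ is a descent, and avoids $123$ if $i$ is an ascent.
\end{enumerate}
\end{lem}
\begin{proof}
We assign to each spare pair $(\si,A)$ a label $(i,\mathrm I)$ or $(i,\mathrm{II})$ from which it can be recovered. Choose a low copy $B$ preceding $A$. There are exactly two chains, and $\si=A\cup B$. Let $c_0,\ldots,c_r$ be the chain containing the highest point of the symmetric difference. That point is $c_r$, so heights increase along this chain. Assume for now that the chain also runs from left to right. Let $d_0,d_1,\ldots$ be the other chain. By Lemma~\ref{chains}(b), some $d_m$ with $m\ge1$ lies between $c_0$ and $c_1$ in some coordinate.

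\emph{Case I: heights decrease along $d_0,d_1,\ldots$.} By Lemma~\ref{chains}(a), each chain occupies consecutive rows. The first chain is above the second because $c_r$ is above $d_0$. So $d_m$ lies between $c_0$ and $c_1$ horizontally. The same lemma now shows that
$$
d_0,\ldots,d_{m-1},c_0,d_m,c_1
$$
occupy consecutive columns from left to right. Thus $d_m$ and $c_1$ are the $i$th and $(i+1)$st points of $A$ for an ascent $i$ of $\pi$. Assign the label $(i,\mathrm I)$.

The entries $\pi(i-m+1),\ldots,\pi(i)$ decrease in steps of one. This sequence cannot be continued to the left, since the additional point of $A$ could then be lowered to $d_0$. So $i$ determines $m$. The display then locates $c_0$ and $d_0$ horizontally. Vertically, $c_0$ is just below $c_1$, and $d_0$ is just above $d_1$ and below $c_0$. Hence $i$ determines $(\si,A)$.

\emph{Case II: heights increase along $d_0,d_1,\ldots$.} Now Lemma~\ref{chains}(b) also gives a point $c_l$, $l\ge1$, between $d_0$ and $d_1$ in some coordinate. By Lemma~\ref{chains}(a), we have $d_0<c_0$ in the coordinate used by $d_m$, and $c_0<d_0$ in the one used by $c_l$. So these coordinates differ, and both chains increase in both coordinates. After exchanging the names of the chains if necessary, Lemma~\ref{chains}(a) shows that
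\begin{align*}
&c_0,\ldots,c_{l-1},d_0,c_l,d_1 &&\mbox{occupy consecutive columns, and}\\
&d_0,\ldots,d_{m-1},c_0,d_m,c_1 &&\mbox{occupy consecutive rows.}
\end{align*}
The spans of the two chains overlap in each coordinate, and no fixed point lies within either span. So the points of $A$ in the chains form an interval $K$ of $\pi$. It is a union of two increasing sequences and therefore avoids $321$. Its leftmost point is $c_1$ and its lowest point is $d_1$. The points $c_l$ and $d_1$ are the $i$th and $(i+1)$st points of $A$ for a descent $i$. Assign the label $(i,\mathrm{II})$.

The entries $\pi(i-l+1),\ldots,\pi(i)$ all lie in the range $(\pi(i+1),\pi(i)]$. The preceding entry, if there is one, is outside $K$ and so outside this range. Thus $i$ determines $l$, and hence $c_1$. It also determines $d_m$, the point of $A$ just below $c_1$. The two displayed lists locate $c_0$ and $d_0$, so again $i$ determines $(\si,A)$.

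If the chain $c_0,\ldots,c_r$ runs from right to left, use the mirror image of this argument. Reflection preserves lowness and the order on copies. This time Case I gives a descent, while Case II gives an ascent and an interval avoiding $123$. So a label tells us whether we reflected, and distinct spare pairs receive distinct labels. There are $2(k-1)$ labels. If all are used, then the label $(i,\mathrm{II})$ supplies $K_i$.
\end{proof}

A permutation is \emph{simple} if its only nonempty intervals are the single entries and the whole permutation. We will use the following decomposition of Albert and Atkinson~\cite{aa}. A permutation of length at least two is a sum of two or more sum-indecomposable components, or a skew sum of two or more skew-indecomposable components, or is obtained from a simple permutation of length at least four by replacing each entry with a nonempty interval, again called a component.

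\begin{thm}
\label{plustwo}
For $\pi\in\fS_k$ we have $\#\Av_{k+2}(\pi)\le\#\Av_{k+2}(\io_k)$. If equality holds, then $\pi$ is layered or colayered.
\end{thm}
\begin{proof}
Assume $k\ge2$. For $i\in[k-1]$, consider
$$
\io_{i-1}\oplus3412\oplus\io_{k-i-1}\qquad\mbox{and}\qquad\io_{i-1}\oplus2314\oplus\io_{k-i-1}.
$$
The first has exactly two copies of $\io_k$. They differ in two points, so both are low. The second also has two low copies. One omits the points playing $2$ and $3$, and the other omits the point playing $1$ and the highest point. These $2(k-1)$ permutations are distinct, so $E(\io_k)=2(k-1)$ by Lemma~\ref{labels}. The inequality now follows from~\eqref{spare}.

In the case of equality we have the intervals $K_i$. Decompose $\pi$ as above, and call $i$ a \emph{junction} if $\pi(i)$ and $\pi(i+1)$ lie in different components.

Suppose $\pi$ is a sum, and let $i$ be the junction between components $\tau$ and $\tau'$. The part of $K_i$ in $\tau$ occupies the final positions and the largest values of $\tau$. Since $\tau$ is sum indecomposable, this part is all of $\tau$. Similarly $K_i$ contains $\tau'$. As $i$ is an ascent, $\tau\oplus\tau'$ avoids $123$, and so both components are decreasing. Therefore $\pi$ is layered. If $\pi$ is a skew sum, the same argument with $321$ shows that it is colayered.

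In the remaining case, let $i$ be any junction. The components meeting $K_i$ form an interval of the simple permutation with at least two entries, so $K_i$ meets every component. The lowest component is neither first nor last, and so it is contained in $K_i$. Hence $\pi(i)=1$ or $\pi(i+1)=1$. This can hold for at most two values of $i$, but there are at least three junctions. So this case does not occur.
\end{proof}

\section{Permutations of length $k+3$}
\label{three}

It remains to compare $\la_s$ with $\ka_s$, so we return to the notation of Section~\ref{two}. When $\alpha$ and $\beta$ are both nonempty, the inner points fill a skew shape. Such shapes can distinguish increasing from decreasing chains. The smallest example is a $3\times3$ square with two opposite corners removed, the dented shape of Jel\'{\i}nek and Karpilovskij~\cite{jk}. We will find the exact contribution of the smallest dented families.

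Say that $s$ is \emph{constant on a layer} if the letters $s_i$ for which positions $i$ and $i+1$ both belong to that layer are all equal. We write $\col z$ and $\row z$ for the coordinates of a point $z$.

\begin{prop}
\label{middle}
Suppose $\alpha$ and $\beta$ are nonempty and layered, and $s$ is constant on each of their layers. Then $\Delta_N=0$ for $N\le k+2$, and $\Delta_{k+3}=F_{s^*}$ where
$$
s^*=s'\;g\,\bar g\,g\;t^{a-2}\;h\,\bar h\,h\;s''.
$$
\end{prop}
\begin{proof}
\emph{Counting points.} Consider a family with nonzero defect. It is dented by Proposition~\ref{ends}. In one of its members, choose reduced lower witnesses $W$ for the inner point in row $y_0$ and $W'$ for an inner point in column $x_0$. They differ, since otherwise they would witness $(x_0,y_0)$. So $W\cup W'$ has at least $p+1$ points, none in $U$.

Symmetrically, reduced upper witnesses $\widehat W$ and $\widehat W'$, for inner points in row $y_j$ and column $x_j$, supply at least $b+1$ outer points. These lie above and weakly right of inner points, so they are in $U$ and are distinct from the previous ones. Finally, some member of the family has a good copy. It cannot use all the inner points, because $(x_0,y_0)\notin U$. So there are at least $a+1$ inner points, and $N\ge k+3$.

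From now on let $N=k+3$. All three bounds are then equalities. In particular $j=a$, and the points outside $U$ are exactly those of $W\cup W'$.

\emph{The outer points.} Neither $W$ nor $W'$ witnesses $(x_0,y_0)$. So $W'$ has a point $u$ above row $y_0$, and the last point $v$ of $W$ satisfies $\col v+g>x_0$, that is,
\begin{equation}
\label{dent}
x_0+\bar g\le\col v.
\end{equation}
It follows that $W'-W=\{u\}$ and $W-W'=\{v\}$. Let $e$ be the size of the last layer of $\alpha$. Then the $e+1$ highest points of $W\cup W'$, from the top down, are $u=z_0,z_1,\ldots,z_e=v$. The copies $W'$ and $W$ have the same first $p-e$ points, followed by $z_0,\ldots,z_{e-1}$ and $z_1,\ldots,z_e$ respectively.

A reduced lower witness for $(x_0,y_1)$ cannot contain $v$, so it must be $W'$. One for $(x_1,y_0)$ cannot contain $u$, so it must be $W$. Therefore
\begin{equation}
\label{near}
(x_0,y_1)\in U\iff\row u<y_1,\qquad\quad (x_1,y_0)\in U\iff\col v+g\le x_1.
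\end{equation}
Rotating by $180$ degrees gives points $\hat u,\hat v$ and corresponding statements about $V$.

\emph{The defect.} A good copy omits one inner point. To keep its box away from $(x_0,y_0)$, the omitted point must be in row $y_0$ or be the only inner point in column $x_0$. Likewise it must be in row $y_a$ or be the only inner point in column $x_a$. So it is $(x_a,y_0)$ or $(x_0,y_a)$. Both cells are in $U\cap V$, because each of their rows and columns contains an inner point.

For either choice of $\gamma$, some member of the family has a good copy omitting $(x_a,y_0)$ if and only if
\begin{equation}
\label{first}
(x_0,y_1)\in U,\quad(x_{a-1},y_a)\in V,\quad x_i+t\le x_{i+1}\ \mbox{ for }0\le i\le a-2.
\end{equation}
Some member has a good copy omitting $(x_0,y_a)$ if and only if
\begin{equation}
\label{second}
(x_1,y_0)\in U,\quad(x_a,y_{a-1})\in V,\quad x_i+t\le x_{i+1}\ \mbox{ for }1\le i\le a-1.
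\end{equation}
In each case the member is unique. So the defect would be zero unless both~\eqref{first} and~\eqref{second} held.

When both hold, we have $x_0<x_1$ since the family is dented. Read the inner letters from the bottom up. For $\gamma=\de_a$ both cases give the word $x_a\ldots x_1x_0$. For $\gamma=\io_a$ they give $x_ax_0\ldots x_{a-1}$ and $x_1\ldots x_ax_0$, whose second letters differ. So the defect is $2-1=1$.

\emph{The sum.} By~\eqref{near} and its rotation, the rows of such a family occur from bottom to top in the order
\begin{equation}
\label{rows}
W,\ y_0,\ u,\ y_1,\ldots,y_{a-1},\ \hat u,\ y_a,\ \widehat W.
\end{equation}
This fixes the row of every outer point. By~\eqref{dent}--\eqref{second} and their rotations, the columns taken in the order
\begin{equation}
\label{cols}
W',\ x_0,\ v,\ x_1,\ldots,x_{a-1},\ \hat v,\ x_a,\ \widehat W'
\end{equation}
satisfy~\eqref{marks} for the word $s^*$. This sequence of columns determines the family. It remains to show that every sequence satisfying these inequalities occurs.

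Given such a sequence, place the points of $W\cup W'\cup\widehat W\cup\widehat W'$ according to~\eqref{rows} and~\eqref{cols}. Put the letters $x_a,\ldots,x_0$ in rows $y_0,\ldots,y_a$. Since $g+\bar g=1$, we have $\col z_{e-1}<\col v$ and $x_0<x_1$, and symmetrically $x_{a-1}<x_a$. The set $W'$ is a copy of $(\alpha,s')$. So is $W$, because $\col z_{e-1}<\col v$ and $s$ is constant on the last layer of $\alpha$. Now $W$ witnesses $(x_1,y_0)$ and $W'$ witnesses $(x_0,y_1)$. Thus the points in rows $y_0,\ldots,y_a$ lie in $U$, and by symmetry in $V$.

The only points below row $y_0$ are those of $W$. Hence no point of $W$ is in $U$, and $(x_0,y_0)\notin U$ by~\eqref{dent}. A lower witness for $u$ would have all its columns at most $x_0$. It could then contain neither $v$ nor $(x_a,y_0)$, which leaves only $p-1$ available points. So $u\notin U$. The same reasoning applies to $V$. Therefore the inner points are exactly those in rows $y_0,\ldots,y_a$, the family is dented, and~\eqref{first} and~\eqref{second} hold. Summing the weights gives $F_{s^*}$.
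\end{proof}

To illustrate, take $\alpha=\beta=1$ and $a=2$, with all columns distinct. The family with nonzero defect corresponds to the permutations $3614725$, $3416725$, and $3612745$. The first contains $1324$ but not $1234$, and the other two contain $1234$ but not $1324$.

If $R=t^r$ is an interior run of a binary word $s$, let $s^R$ be obtained by making the replacement
$$
\bar t\;t^r\;\bar t\ \longmapsto\ \bar t\,t\,\bar t\;t^{r-1}\;\bar t\,t\,\bar t
$$
at that run. Let $\mathcal R_t(s)$ be the set of interior runs of $s$ formed by the letter $t$.

\begin{thm}
\label{plusthree}
Let $s\in\{0,1\}^{k-1}$. For $1\le N\le k+2$ we have
$$
Q_N(\la_s,s)=Q_N(\ka_s,s)=Q_N(\io_k,s).
$$
In the next length,
\begin{align*}
Q_{k+3}(\la_s,s)&=Q_{k+3}(\io_k,s)+\sum_{R\in\mathcal R_1(s)}F_{s^R},\\
Q_{k+3}(\ka_s,s)&=Q_{k+3}(\io_k,s)+\sum_{R\in\mathcal R_0(s)}F_{s^R}.
\end{align*}
\end{thm}
\begin{proof}
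The layers of $\la_s$ of size $a\ge2$ correspond to the runs $1^{a-1}$ of $s$. Reverse these layers one at a time until $\io_k$ is reached. Each intermediate pattern is layered, with $s$ constant on its layers. A first or last run contributes nothing by Proposition~\ref{ends}. For an interior run $R$, Proposition~\ref{middle} applies with $g=h=\bar t$, so that $s^*=s^R$. For $\ka_s$, use $Q_N(\ka_s,s)=Q_N(\la_{\bar s},s)$ and argue in the same way with the runs of zeros.
\end{proof}

We have now assembled everything needed for the classification.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi\in\{\la_s,\ka_s\}$ and suppose $M_N(\pi';q)=M_N(\pi;q)$ for $N\le k+3$. By Theorem~\ref{descents}, $\dw\pi'=s$. By Theorem~\ref{plusthree} and Lemma~\ref{basic}(c),
$$
\#\Av_{k+2}(\pi')=\#\Av_{k+2}(\pi)=\#\Av_{k+2}(\io_k).
$$
So Theorem~\ref{plustwo} gives $\pi'\in\{\la_s,\ka_s\}$. Together with Theorem~\ref{equiv}, this proves (a).

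For (b), Theorem~\ref{plusthree} and Lemma~\ref{basic}(a) give
\begin{equation}
\label{diff}
M_{k+3}(\la_s;q)-M_{k+3}(\ka_s;q)=\sum_{R\in\mathcal R_1(s)}q^{\|s^R\|}-\sum_{R\in\mathcal R_0(s)}q^{\|s^R\|}.
\end{equation}
We must show that this is nonzero when $s$ has an interior run. The runs alternate between the two letters. So if the number of interior runs is odd, the value at $q=1$ is $\pm1$.

If that number is even, group the interior runs into adjacent pairs. For a run $R$ of length $r$, preceded by $\ell$ letters and followed by $f$ ones in all, the definition of $s^R$ gives
$$
\|s^R\|-\|s\|=
\begin{cases}
\ell+2r+2+3f&\mbox{if $R$ consists of ones,}\\
2\ell+r+4+3f&\mbox{if $R$ consists of zeros.}
\end{cases}
$$
Consider a pair $R_0=0^{r_0}$, $R_1=1^{r_1}$, preceded by $\ell$ letters. Then $\|s^{R_0}\|-\|s^{R_1}\|$ equals $\ell+r_0+2$ if $R_1$ comes first, and $\ell+r_1+2$ if $R_0$ comes first. Both numbers are positive. So the derivative of~\eqref{diff} at $q=1$ is negative, which finishes the proof.
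\end{proof}

For instance, $13254$ and $45231$ are reversals of each other, so they are Wilf equivalent. They have the same descent set and the same polynomials $M_N$ for $N\le7$. But~\eqref{diff} gives
$$
M_8(13254;q)-M_8(45231;q)=q^{14}-q^{18}.
$$

\section{Concluding remarks}
\label{conclusion}

\subsection{The Wilf class of a monotone pattern}

The theorem of Backelin, West, and Xin~\cite{bwx} implies that $\de_a\oplus\io_b\oplus\de_c$ is Wilf equivalent to $\io_{a+b+c}$. Our results show that, up to reversal, no other pattern is.

\begin{cor}
A pattern is Wilf equivalent to $\io_k$ if and only if it or its reversal is $\de_a\oplus\io_b\oplus\de_c$ for some $a,b,c\ge0$ with sum $k$.
\end{cor}
\begin{proof}
These patterns are equivalent to $\io_k$ by Proposition~\ref{ends} and Lemma~\ref{basic}(c). Conversely, a pattern equivalent to $\io_k$ is layered or colayered by Theorem~\ref{plustwo}. Reversing if necessary, we may assume that it is $\la_s$. Taking the coefficient of $X_1\cdots X_{k+3}$ in Theorem~\ref{plusthree} gives
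$$
\#\Av_{k+3}(\la_s)=\#\Av_{k+3}(\io_k)+\#\mathcal R_1(s).
$$
So $\mathcal R_1(s)$ is empty, which means that every layer other than the first and last has size one.
\end{proof}

\subsection{Open problems}

To finish the conjecture of~\cite{ddjss}, one must separate distinct patterns of length at least five which have the same descent set and are neither layered nor colayered. Any argument has to allow for Bloom's equivalences $1423\wdes2314\wdes2413$ in length four~\cite{blo}. The following weaker statement would already be of interest. It holds for layered and colayered patterns by Theorem~\ref{main}.

\begin{question}
For single patterns, does $\pi\wmaj\pi'$ always imply $\pi\wdes\pi'$?
\end{question}

Our proof of Theorem~\ref{equiv} is bijective on words, but it uses the linear independence of the $F_s$ to return to permutations.

\begin{question}
Is there a direct $\Des$-preserving bijection between $\Av_N(\io_m\oplus\de_{n+1})$ and $\Av_N(\io_{m+1}\ominus\de_n)$ extending the one in~\cite{ygz}?
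\end{question}

\begin{thebibliography}{99}

\bibitem{aa} M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{bwx} J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{blo} J. Bloom, A refinement of Wilf-equivalence for patterns of length 4, \emph{J. Combin. Theory Ser. A} 124 (2014), 166--177.

\bibitem{cha} J. H. C. Chan, An infinite family of inv-Wilf-equivalent permutation pairs, \emph{European J. Combin.} 44 (2015), 57--76.

\bibitem{ddjss} T. Dokos, T. Dwyer, B. P. Johnson, B. E. Sagan, and K. Selsor, Permutation patterns and statistics, \emph{Discrete Math.} 312 (2012), 2760--2775.

\bibitem{ges} I. M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, \emph{Contemp. Math.} 34 (1984), 289--317.

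\bibitem{gkz} T. Guo, C. Krattenthaler, and Y. Zhang, On (shape-)Wilf-equivalence for words, \emph{Adv. in Appl. Math.} 100 (2018), 87--100.

\bibitem{hps} Z. Hamaker, B. Pawlowski, and B. E. Sagan, Pattern avoidance and quasisymmetric functions, \emph{Algebr. Comb.} 3 (2020), 365--388.

\bibitem{jk} V. Jel\'{\i}nek and M. Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021), Paper 8.

\bibitem{jm} V. Jel\'{\i}nek and T. Mansour, Wilf-equivalence on $k$-ary words, compositions, and partitions, \emph{Electron. J. Combin.} 16 (2009), R58.

\bibitem{knu} D. E. Knuth, Permutations, matrices, and generalized Young tableaux, \emph{Pacific J. Math.} 34 (1970), 709--727.

\bibitem{kra} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

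\bibitem{mie} A. de Mier, $k$-noncrossing and $k$-nonnesting graphs and fillings of Ferrers diagrams, \emph{Combinatorica} 27 (2007), 699--720.

\bibitem{rw} N. Ray and J. West, Posets of matrices and permutations with forbidden subsequences, \emph{Ann. Comb.} 7 (2003), 55--88.

\bibitem{ss} B. E. Sagan and C. D. Savage, Mahonian pairs, \emph{J. Combin. Theory Ser. A} 119 (2012), 526--545.

\bibitem{sch} C. Schensted, Longest increasing and decreasing subsequences, \emph{Canad. J. Math.} 13 (1961), 179--191.

\bibitem{sta} R. P. Stanley, Ordered structures and partitions, \emph{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{ygz} S. H. F. Yan, H. Ge, and Y. Zhang, On a refinement of Wilf-equivalence for permutations, \emph{Electron. J. Combin.} 22(1) (2015), P1.20.

\end{thebibliography}

\end{document}
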